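\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title[Measure rigidity on regular covers]{Measure rigidity for diagonal horospherical actions on regular covers of quotients of Lorentz groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the frame bundle of a regular cover of a closed hyperbolic $n$-manifold, other than the universal cover, and let $Y$ be the frame bundle of a closed hyperbolic $n$-manifold. We classify the ergodic Radon measures on $X\times Y$ that are invariant under the diagonal horospherical action. Each of them is a product or lives on a finite cover of $X$.

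The classification also holds for quasi-invariant measures with a H\"older cocycle. This extends Ratner's rigidity theorem to Gibbs measures.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}
This paper concerns measures invariant under a unipotent group on a family of homogeneous spaces of infinite volume. Throughout, let
\begin{itemize}
\item $G=SO_0(n,1)$ with $n\ge2$, let $N=\{u_t:t\in\R^{n-1}\}$ be a horospherical subgroup, and let $A=\{a_\tau\}$ be a geodesic flow contracting $N$,
\item $\Gamma_0,\Lambda\subset G$ be torsion-free cocompact lattices, and let $\Gamma$ be any nontrivial normal subgroup of $\Gamma_0$,
\item $X=\Gamma\backslash G$ and $Y=\Lambda\backslash G$, and let $m_Y$ be the Haar probability measure on $Y$,
\item $G$ act on $Z=X\times Y$ diagonally, by right translations.
\end{itemize}
Our aim is to list all ergodic $N$-invariant Radon measures on $Z$.

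For $\Gamma=\Gamma_0$ the list is given by Ratner's theorems \cite{Ra83,Ra91a}. When $\Gamma_0/\Gamma$ is infinite, the factor $X$ already has a rich supply of invariant measures. Babillot and Ledrappier \cite{BL} found a continuum of ergodic ones on abelian covers. By the work of Sarig \cite{Sa}, Ledrappier and Sarig \cite{LS}, Ledrappier \cite{Le}, Oh and Pan \cite{OP}, and Landesberg and Lindenstrauss \cite{LL}, the ergodic invariant Radon measures on $X$ come from the minimal positive eigenfunctions of the Laplacian. These results, like the higher rank ones of Choi and Kim \cite{CK}, are about horospherical subgroups. The diagonal copy of $N$ is not horospherical in $G\times G$.

The closest result on the diagonal action is due to Mohammadi and Oh \cite{MO18}. For $n=2,3$ they classified the conservative ergodic invariant Radon measures on $\Gamma\backslash G\times Y$, with $\Gamma$ Zariski dense and \emph{geometrically finite}. Their work follows \cite{FS,MO16}. In infinite genus, Pan \cite{Pa} classified the joinings of the Haar measures on $\mathbf Z$- and $\mathbf Z^2$-covers of closed surfaces. To our knowledge, the invariant Radon measures on $\Gamma\backslash G\times Y$ have not been classified for any geometrically infinite $\Gamma$.

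There are two difficulties. Shearing arguments need returns to a given compact set at a prescribed time scale, and on a general cover no asymptotic formula for return times is available. Moreover, the passage from extra invariance to algebraicity usually relies on recurrence of the geodesic flow, which fails for most of the measures above. We overcome both difficulties, with no assumption on the deck group.

\begin{thm}[Classification of invariant measures]\label{t:inv}
Let $\mu$ be an ergodic $N$-invariant Radon measure on $Z$. Then one of the following holds.
\begin{enumerate}
\item $\mu=m\times m_Y$, where $m$ is an ergodic $N$-invariant Radon measure on $X$.
\item There are $j\in G$ and $w\in N$ such that $j^{-1}\Lambda j$ is commensurable with $\Gamma_0$, and $\mu$ is the image of an ergodic $N$-invariant Radon measure on $\Delta\backslash G$ under
\[\Delta g\mapsto(\Gamma g,\Lambda jgw),\qquad\Delta=\Gamma\cap j^{-1}\Lambda j.\]
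\end{enumerate}
Conversely, all these measures are ergodic invariant Radon measures.
\end{thm}

\begin{rem}
In (2), the group $\Delta$ has finite index in $\Gamma$ and is normal in the lattice $\Gamma_0\cap j^{-1}\Lambda j$. So the measures on $\Delta\backslash G$ are again described by \cite{LS,LL}. For $n=3$, the theorem applies to the fiber group of a closed manifold fibering over the circle, which is finitely generated and geometrically infinite. We do not treat cusps, or proper subgroups of $N$.
\end{rem}

Invariance can be weakened. Let $M$ be the compact part of the centralizer of $A$, and let $\psi$ be an $M$-invariant H\"older function on $\Gamma_0\backslash G$. We lift $\psi$ to all covers and put
\[\omega(x,t)=\exp\int_0^\infty\big(\psi(xu_ta_s)-\psi(xa_s)\big)\,ds.\]
A nonzero Radon measure $\mu$ on $Z$ is \emph{$\psi$-conformal} if
\[\mu(Fu_t)=\int_F\omega(x,t)\,d\mu(x,y)\]
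for all Borel sets $F$ and all $t$. The same definition applies on $X$ and on its covers. For $\psi=0$ it means invariance. For $\Gamma=\Gamma_0$, the conformal measure on $X$ is the one attached to the Gibbs state of $\psi$ \cite{BL,Sc}, and it is in general singular with respect to Haar measure.

\begin{thm}[Classification of conformal measures]\label{t:conf}
Theorem \ref{t:inv} remains true with ``invariant'' replaced everywhere by ``$\psi$-conformal''.
\end{thm}

The next statement is the rigidity theorem of Ratner \cite{Ra82} and Flaminio \cite{Fl} when $\Gamma=\Gamma_0$ and $\psi=0$. It asks nothing about the image measure.

\begin{cor}[Rigidity of equivariant maps]\label{c:map}
Let $m$ be an ergodic $\psi$-conformal measure on $X$. Let $\Phi:X\to Y$ be a Borel map such that, for each $t$, $\Phi(xu_t)=\Phi(x)u_t$ for $m$-a.e.\ $x$. Then there are $j\in G$ and $w\in N$ with $j\Gamma j^{-1}\subset\Lambda$ and $\Phi(\Gamma g)=\Lambda jgw$ almost everywhere.
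\end{cor}

We also obtain equidistribution for \emph{every} point of $Y$. For $n=2$, a point is \emph{generic} for an invariant Radon measure if its orbit measures over $[-T,T]$, suitably normalized, converge vaguely to that measure.

\begin{cor}[Equidistribution]\label{c:equi}
Let $n=2$, and suppose that no conjugate of $\Lambda$ is commensurable with $\Gamma_0$. If $x$ is generic for an ergodic invariant Radon measure $m$ on $X$, then $(x,y)$ is generic for $m\times m_Y$ for every $y\in Y$.
\end{cor}

\subsection{Structure of the paper}
Section \ref{s:pre} fixes notation and records the ratio ergodic theorem and the H-property. Section \ref{s:rec} deals with the first difficulty. We prove that return times are spread over every long piece of every orbit (Lemma \ref{l:spread}). The tool is the reparametrization of a horosphere by elements of $\Gamma$, which we take from \cite{LL}. In Section \ref{s:shear} we show that a non-product measure has finite fibers, and we compare nearby fibers. The shearing arguments there and in Section \ref{s:normal} adapt those of Ratner \cite{Ra82,Ra83}; see \cite{FS,MO16} for earlier adaptations to infinite volume. The rest of Section \ref{s:inv} deals with the second difficulty: along a typical geodesic, the fiber becomes almost invariant under $\Gamma$. Section \ref{s:app} deduces the results stated above.

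\section{Preliminaries}\label{s:pre}
\subsection{Definitions}
Let $N^-$ be the horospherical subgroup opposite to $N$. Put $P=MAN$ and $P^-=MAN^-$, and write $\mathfrak g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n$, where $\mathfrak l=\Lie(MA)$. Fix an inner product making this sum orthogonal. It gives a left-invariant metric on $G$ and metrics on the quotients. We write $|h|=\dist(h,e)$. The closed ball of radius $C$ about $0$ in $\R^{n-1}$ is $B_C$. All balls are closed.

For $\ell\in MA$ write $\ell u_t\ell^{-1}=u_{\ell t}$. This identifies $MA$ with the connected group $SO(n-1)\times\R_{>0}$ of similarities, and $a_\tau t=e^\tau t$. \emph{We always write $T=e^\tau$.} Conjugation $p\mapsto a_\tau pa_{-\tau}$ contracts $N^-$ by the factor $1/T$. A cocompact lattice has no unipotent elements other than $e$, so $N$ acts freely on $X$ and on $Y$.

Identify $G/P^-$ with $\R^{n-1}\cup\{\infty\}$ by $r\mapsto u_rP^-$. The stabilizer of $\infty$ is $P$. An element $h\in G$ acts by a M\"obius map $\sigma_h$, and away from the pole $\sigma_h^{-1}(\infty)$ we have
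\[hu_r=u_{\sigma_h(r)}\,p_h(r),\qquad p_h(r)=\ell_h(r)v_h(r)\in MA\cdot N^-.\]
The derivative of $\sigma_h$ at $r$ is $\ell_h(r)$. For $x,x'\in X$ we get the identity
\begin{equation}\label{e:key}
xa_\tau=x'a_\tau h\quad\Longrightarrow\quad xu_{Tr}=x'u_{T\sigma_h(r)}\cdot a_\tau p_h(r)a_{-\tau}.
\end{equation}

\begin{defn}
A pair $(h,B)$ is \emph{$C$-admissible} if $B\subset B_C$ is a ball of radius at least $1/C$, $\sigma_h(B)\subset B_C$, and $|p_h(r)|\le C$ on $B$.
\end{defn}

In this case the Jacobian of $\sigma_h$ on $B$ is $\asymp_C1$, and $\sigma_h(B)$ is a ball of radius $\gg_C1$. By compactness, for each $R$ there is $C$ such that every $h$ with $|h|\le R$ belongs to some $C$-admissible pair.

Fix a compact set $\mathcal B$ with $\Gamma_0\mathcal B=G$. For $x=\Gamma g$ write
\begin{equation}\label{e:b}
ga_\tau=\gamma_\tau b_\tau,\qquad\gamma_\tau\in\Gamma_0,\quad b_\tau\in\mathcal B.
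\end{equation}
Since $\Gamma$ is normal, the stabilizer of $xa_\tau$ in $G$ is $b_\tau^{-1}\Gamma b_\tau$.

We use two standard facts about a nontrivial normal subgroup of $\Gamma_0$. It is Zariski dense in $G$. Its limit set is the whole sphere, so the pairs of fixed points of its loxodromic elements are dense among all pairs of boundary points.

\subsection{Conformal measures}
Put $\Psi_\tau(x)=\int_0^\tau\psi(xa_s)\,ds$ for $\tau\in\R$.

\begin{lem}\label{l:weight}
Let $C\ge1$, $\tau\ge0$ and $x\in X$.
\begin{enumerate}
\item If $|r|\le C$, then $\omega(x,Tr)\asymp_C\exp\big(\Psi_\tau(xu_{Tr})-\Psi_\tau(x)\big)$.
\item If $p\in P^-$ and $|p|\le C$, then $|\Psi_\tau(xa_\tau pa_{-\tau})-\Psi_\tau(x)|\ll_C1$.
\end{enumerate}
\end{lem}
\begin{proof}
For $s\ge\tau$, the points $xu_{Tr}a_s$ and $xa_s$ are $O_C(e^{\tau-s})$ apart. This gives (1). If the $MA$-component of $p$ lies in $Ma_\rho$, then for $0\le s\le\tau$ the point $xa_\tau pa_{-\tau}a_s$ is within $O_C(e^{s-\tau})$ of $xa_{s+\rho}M$. This gives (2).
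\end{proof}

\emph{Until the end of Section \ref{s:inv}, $\mu$ is an ergodic $\psi$-conformal measure on $Z$.} Since $Y$ is compact, its projection $m$ to $X$ is Radon, and it is ergodic and $\psi$-conformal. Write $\mu=\int\delta_x\times\lambda_x\,dm(x)$ with probability measures $\lambda_x$ on $Y$. As $\omega$ does not depend on $y$, for each $t$ we have $\lambda_{xu_t}=\lambda_xu_t$ almost everywhere. Fix a compact set $K\subset X$ with $m(K)>0$.

Hochman's ratio ergodic theorem for free ergodic nonsingular actions of $\R^{n-1}$ \cite{Ho} gives the following. If $f\in L^1(\mu)$, then for $\mu$-a.e.\ $z=(x,y)$,
\begin{equation}\label{e:ratio}
\lim_{T\to\infty}\frac{\int_{B_T}f(zu_t)\,\omega(x,t)\,dt}{\int_{B_T}\mathbf 1_K(xu_t)\,\omega(x,t)\,dt}=\frac{\mu(f)}{m(K)}.
\end{equation}
Let $\Omega$ be the conull set on which \eqref{e:ratio} holds for all $f\in C_c(Z)$. For $w\in N$, the translation $(x,y)\mapsto(x,yw)$ commutes with $N$ and does not change $x$. Hence
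\begin{equation}\label{e:gen}
(x,y),(x,yw)\in\Omega\quad\Longrightarrow\quad\mu\text{ is invariant under }(e,w).
\end{equation}

We also recall \cite[Proposition B.5]{Zi}. For a nonsingular action of a locally compact second countable group, a Borel map that is almost everywhere equivariant under each element agrees almost everywhere with a strictly equivariant Borel map on an invariant conull set.

\subsection{H-property}
For $\xi\in\mathfrak g$ put $\xi(t)=\Ad(u_{-t})\xi$, so that $\exp(\xi)u_t=u_t\exp\xi(t)$. This is a polynomial in $t$, and it is constant exactly when $\xi\in\mathfrak n$. By equivalence of norms on spaces of polynomials,
\begin{equation}\label{e:poly}
\parbox{0.82\textwidth}{a polynomial map of degree at most $D$ has at least half of its maximal norm over $B_1$ on some ball in $B_1$ of radius $\gg_D1$.}
\end{equation}
The next lemma is the form of Ratner's H-property that we need.

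\begin{lem}\label{l:H}
There is $C_0\ge2$ such that the following holds for all $\kappa>0$.
\begin{enumerate}
\item If $T\ge1$ and $|\xi(t)|\le\kappa$ on $B_T$, then $|\Ad(a_{-\tau})\xi|\le C_0\kappa/T$, and $\dist(\xi(t),\mathfrak n)\le C_0\kappa/T$ on $B_T$.
\item If $\xi\notin\mathfrak n$ and $|\xi|<\kappa$, there is a largest $T=T_\kappa(\xi)$ such that $|\xi(t)|\le\kappa$ on $B_T$. It tends to infinity as $\xi\to0$. Moreover, $\kappa/2\le|\xi(Tr)|\le\kappa$ for all $r$ in some ball $B\subset B_1$ of radius $1/C_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (2) follows from \eqref{e:poly}. For (1), let $\zeta=\Ad(a_{-\tau})\xi=\zeta_-+\zeta_0+\zeta_+$, and identify $\R^{n-1}$ with $\mathfrak n$. Then $\zeta(r)=\Ad(a_{-\tau})\xi(Tr)$. The $\mathfrak n$-component of $\zeta(r)$ is
\[\zeta_+-[r,\zeta_0]+\tfrac12[r,[r,\zeta_-]],\]
and it has norm at most $\kappa/T$ on $B_1$. This polynomial determines $\zeta$, because $\mathfrak l$ acts faithfully on $\mathfrak n$ and each nonzero $\zeta_-$ lies in an $\mathfrak{sl}_2$-triple with an element of $\mathfrak n$. So $|\zeta|\ll\kappa/T$, and hence $|\zeta(r)|\ll\kappa/T$ on $B_1$. Finally, $\Ad(a_\tau)$ does not expand $\mathfrak n^-\oplus\mathfrak l$.
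\end{proof}

\section{Recurrence property, return times on the cover}\label{s:rec}
For $z=(x,y)$, $B\subset\R^{n-1}$ and $F\subset Z$, put
\[I_\tau(z,B,F)=\int_B\mathbf 1_F(zu_{Tr})\,e^{\Psi_\tau(xu_{Tr})}\,dr.\]
For $F\subset X$ we write $I_\tau(x,B,F)$ for $I_\tau(z,B,F\times Y)$.

\subsection{Spread of return times}
The following lemma involves no measure on $X$. Its point is that the compact set may be enlarged.

\begin{lem}\label{l:spread}
For every compact $K\subset X$ and $C\ge1$ there are a compact $K'\subset X$ and $c>0$ such that
\[I_\tau(x,B,K')\ge c\,I_\tau(x,B_C,K)\]
for all $x\in X$, all $\tau\ge0$, and all balls $B\subset B_C$ of radius at least $1/C$.
\end{lem}
\begin{proof}
Each such ball contains one of finitely many fixed balls, so we may fix $B$. Let $b\in\mathcal B$. The group $b^{-1}\Gamma b$ contains a loxodromic element with attracting point in the interior of $B$ and repelling point outside $B_C$. Taking a power, we find $\gamma\in\Gamma$ such that $h=b^{-1}\gamma b$ maps $B_C$ into the interior of $B$. For fixed $\gamma$ this is an open condition on $b$. By compactness of $\mathcal B$, there is $C'$ such that $\gamma$ can always be chosen with $(h,B_C)$ being $C'$-admissible.

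Take $b=b_\tau$ from \eqref{e:b}. Then $xa_\tau h=xa_\tau$, so \eqref{e:key} applies with $x'=x$. The elements $a_\tau p_h(r)a_{-\tau}$ lie in a compact set depending only on $C'$. Hence there is a compact $K'$ such that
\[r\in B_C,\ \ xu_{Tr}\in K\quad\Longrightarrow\quad\sigma_h(r)\in B,\ \ xu_{T\sigma_h(r)}\in K'.\]
The weights at these two points are comparable by Lemma \ref{l:weight}(2), and the Jacobian of $\sigma_h$ is $\asymp_{C'}1$. Change variables.
\end{proof}

\subsection{Simultaneous returns}
All later uses of recurrence go through the next proposition.

\begin{prop}\label{p:ret}
For each $C\ge1$ there are a compact $K_C\subset X$ and $\eta_C>0$ with the following property. Let $E\subset Z$ be Borel, with $\mu\big((K_C\times Y)\setminus E\big)<\eta_C$. Then there is a Borel function $\tau_E:Z\to[0,\infty]$, finite almost everywhere, such that if
\begin{itemize}
\item $z=(x,y)$, $z'=(x',y')$ and $\tau\ge\max\{\tau_E(z),\tau_E(z')\}$,
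\item $xa_\tau=x'a_\tau h$ and $(h,B)$ is $C$-admissible,
\end{itemize}
then some $r\in B$ satisfies $zu_{Tr}\in E$ and $z'u_{T\sigma_h(r)}\in E$. If $E=E'\times Y$, then $\tau_E(x,y)$ depends only on $x$.
\end{prop}
\begin{proof}
The constants $C_i$ below do not depend on $E$ or $\eta_C$. Choose $C_1\ge C$ such that $\sigma_h(B)$ has radius at least $1/C_1$ for every $C$-admissible pair. Let $K'$ and $c$ be given by Lemma \ref{l:spread} for $K$ and $C_1$. Let $Q$ be the compact closure of
\[\{(a_\tau pa_{-\tau})^{\pm1}:\tau\ge0,\ p\in P^-,\ |p|\le C\},\]
and put $K_C=K'Q$ and $D=(K_C\times Y)\setminus E$. By \eqref{e:ratio} and Lemma \ref{l:weight}(1), for a.e.\ $z$ there is $\tau_E(z)$ such that
\begin{equation}\label{e:bad}
I_\tau(z,B_{C_1},D)<C_2\,\eta_C\,I_\tau(x,B_{C_1},K)\qquad\text{for all }\tau\ge\tau_E(z).
\end{equation}

Let $J>0$ be the larger of $I_\tau(x,B_{C_1},K)$ and $I_\tau(x',B_{C_1},K)$. Give $B$ the measure $e^{\Psi_\tau(xu_{Tr})}dr$, and give $\sigma_h(B)$ the measure $e^{\Psi_\tau(x'u_{Tr})}dr$. By \eqref{e:key} and Lemma \ref{l:weight}(2), these measures correspond under $\sigma_h$ up to a factor $C_3\ge1$.

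If one of the points $xu_{Tr}$, $x'u_{T\sigma_h(r)}$ is in $K'$, then both are in $K_C$. Apply Lemma \ref{l:spread} to $(x,B)$ or to $(x',\sigma_h(B))$, according to which point realizes $J$. It shows that both points are in $K_C$ for a set of $r\in B$ of measure at least $cJ/C_3$. By \eqref{e:bad}, the set of $r$ with $zu_{Tr}\in D$ or $z'u_{T\sigma_h(r)}\in D$ has measure at most $(1+C_3)C_2\eta_CJ$. It suffices to take $\eta_C<c/\big(C_2C_3(1+C_3)\big)$.
\end{proof}

\subsection{Quasi-invariance of the projection}
For $\psi=0$ the next result is contained in \cite{LL}. We need it for all $\psi$.

\begin{prop}\label{p:qi}
For $\ell\in Ma_\rho$ and $f\in C_c(X)$, put $f_\ell(x)=f(x\ell)e^{-\Psi_\rho(x)}$. There is a continuous function $c:MA\to\R_{>0}$ with $m(f_\ell)=c(\ell)m(f)$ for all $f$ and $\ell$. In particular, $P$ preserves the measure class of $m$.
\end{prop}
\begin{proof}
The elements $\ell$ for which $f\mapsto m(f_\ell)$ is proportional to $m$ form a closed subgroup $H\subset MA$, on which the factor is continuous. We show that $H=MA$. We have $x\ell u_t=xu_{\ell t}\ell$ and
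\[\omega(x\ell,t)=\omega(x,\ell t)\,e^{\Psi_\rho(x)-\Psi_\rho(xu_{\ell t})}.\]
So the weighted integral of $f$ over $x\ell u_{B_T}$ is a constant multiple of that of $f_\ell$ over $xu_{\ell B_T}$. By \eqref{e:ratio}, if both $x$ and $x\ell$ lie in the projection of $\Omega$, then $\ell\in H$.

For each integer $C$, choose a compact $E_C\subset\Omega$ to which Proposition \ref{p:ret} applies. Fix $z=(x,y)$ with $\tau_{E_C}(z)<\infty$ for all $C$. Choose $\tau_i\to\infty$ with $b_{\tau_i}\to b$, and choose $\gamma\in\Gamma$ with $h=b^{-1}\gamma b\notin P$. The element $h_i=b_{\tau_i}^{-1}\gamma b_{\tau_i}$ stabilizes $xa_{\tau_i}$, and $h_i\to h$.

Let $B$ be any ball avoiding the pole $r_0$ of $\sigma_h$. For some $C$ and all large $i$, the pair $(h_i,B)$ is $C$-admissible. Proposition \ref{p:ret} with $z'=z$ gives $r_i\in B$ such that $zu_{T_ir_i}$ and $zu_{T_i\sigma_{h_i}(r_i)}$ lie in $E_C$. Pass to a subsequence and let $i\to\infty$ in \eqref{e:key}. The $N^-$-component disappears, and we get two points of the projection of $E_C$ that differ by $\ell_h(r)$ for some $r\in B$. Thus $\ell_h(r)\in H$. Since $B$ was arbitrary and $H$ is closed, $\ell_h(r)\in H$ for all $r\ne r_0$.

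The map $\sigma_h$ is an inversion centered at $r_0$ followed by a similarity. So, with $R_s$ denoting the reflection in $s^\perp$,
\[\ell_h(r_0+s)^{-1}\ell_h(r_0+s')=\frac{|s|^2}{|s'|^2}\,R_sR_{s'}.\]
These elements generate $MA$.
\end{proof}

\section{Shearing property, fibers over the cover}\label{s:shear}
\subsection{Points in the same fiber}
Let $N_\mu$ be the closed subgroup of those $w\in N$ for which $\mu$ is invariant under $(e,w)$.

\begin{lem}\label{l:prod}
If $N_\mu$ is not discrete, then $\mu=m\times m_Y$.
\end{lem}
\begin{proof}
The group $N_\mu$ contains a one-parameter subgroup $W$, and almost every $\lambda_x$ is $W$-invariant. By Ratner's theorem \cite{Ra91b}, for every $y\in Y$ we have $\overline{yW}=yL_y$ for a closed connected subgroup $L_y\supset W$. Moreover, $yW$ equidistributes for the $L_y$-invariant probability measure on this orbit. So it suffices to show that $L_y=G$ for $\mu$-a.e.\ $(x,y)$.

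Let $\mathcal L(y)$ be the line in $\bigwedge\mathfrak g$ determined by $\Lie(L_y)$. It is a Borel function of $y$. Since $N$ commutes with $W$, we have $\mathcal L(yu_t)=\Ad(u_{-t})\mathcal L(y)$. Let $\mathcal F$ be the closed set of lines fixed by $N$. We claim that $\mathcal L(y)\in\mathcal F$ almost everywhere.

If not, then $\mathcal L(y)\notin\mathcal F$ almost everywhere, by ergodicity. Take a nonzero $v\in\mathcal L(y)$, and let $v_D(t)$ be the top homogeneous part of the polynomial $v(t)=\Ad(u_{-t})v$. Since $\Ad(u_{-s})v(t)=v(t+s)$, the values of $v_D$ are $N$-fixed. By \eqref{e:poly}, $v_D$ is bounded away from $0$ on a ball $B\subset B_1$ of radius $1/C$, where $C$ depends only on $n$. Hence
\[\dist\big(\mathcal L(yu_{Tr}),\mathcal F\big)\to0\quad\text{as }T\to\infty,\text{ uniformly in }r\in B.\]
This contradicts Proposition \ref{p:ret}, applied with $z'=z$, $h=e$ and $E=\{(x,y):\dist(\mathcal L(y),\mathcal F)\ge\varepsilon\}$ for small $\varepsilon$. The claim follows.

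So the normalizer of $L_y$ contains $N$. If it is not contained in $P$, it contains two opposite horospherical subgroups and equals $G$. Then $L_y=G$ by simplicity. Otherwise $L_y\subset P$. The stabilizer of $y$ in $L_y$ is then a subgroup of a torsion-free cocompact lattice fixing a boundary point, so it is trivial or cyclic loxodromic. It is cocompact in $L_y$. Therefore each $L_y$-orbit in hyperbolic space stays at bounded distance from a geodesic. This is impossible, because the orbits of $W$ are horocycles.
\end{proof}

\begin{thm}[Finite fibers]\label{t:fin}
If $\mu\ne m\times m_Y$, there is $k\ge1$ such that almost every $\lambda_x$ is the uniform measure on a set $S(x)$ of $k$ points.
\end{thm}
\begin{proof}
By Lemma \ref{l:prod}, there is $\kappa>0$ such that $\exp\zeta\notin N_\mu$ whenever $\zeta\in\mathfrak n$ and $0<|\zeta|\le\kappa$. Choose a compact $E\subset\Omega$ to which Proposition \ref{p:ret} applies with $C=C_0$. Choose $\tau_0$ such that $E_1=\{z\in\Omega:\tau_E(z)\le\tau_0\}$ has positive measure. We claim that the fibers of $E_1$ over $X$ are uniformly separated.

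Otherwise there are points $z_i=(x_i,y_i)$ and $z_i'=(x_i,y_i\exp\xi_i)$ in $E_1$, with $\xi_i\ne0$ and $\xi_i\to0$. By \eqref{e:gen}, $\xi_i\notin\mathfrak n$ for large $i$. Let $T_i=T_\kappa(\xi_i)$, so that $T_i\to\infty$. Apply Proposition \ref{p:ret} with $h=e$ and the ball of Lemma \ref{l:H}(2). We get $t_i\in B_{T_i}$ with
\[z_iu_{t_i},\ z_i'u_{t_i}\in E,\qquad\kappa/2\le|\xi_i(t_i)|\le\kappa.\]
By Lemma \ref{l:H}(1), a subsequence of $\xi_i(t_i)$ converges to some $\zeta\in\mathfrak n$ with $\kappa/2\le|\zeta|\le\kappa$. By compactness, $E$ contains two points $(x,y)$ and $(x,y\exp\zeta)$. This contradicts \eqref{e:gen}, and proves the claim.

Thus the fibers of $E_1$ are finite, and the invariant function $(x,y)\mapsto\lambda_x(\{y\})$ is positive on a set of positive measure. By ergodicity it is a positive constant, necessarily of the form $1/k$.
\end{proof}

\emph{Until the end of Section \ref{s:inv}, assume that $\mu\ne m\times m_Y$.} We take $S$ to be Borel and strictly $N$-equivariant on an invariant conull set $X'\subset X$. Continuity of $S$ refers to the Hausdorff metric.

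\subsection{Points in nearby fibers}
Here we compare the fibers over $x'$ and $x'p$ for small $p\in P^-$. The discrepancy between them stays small for as long as the two horospheres in $X$ stay close.

\begin{prop}\label{p:near}
There is $\kappa>0$ with the following property. For every compact $K_0\subset X$ and $\eta>0$ there are a compact $E_0\subset X'$ with $m(K_0\setminus E_0)<\eta$ and a number $\varepsilon>0$ such that, if
\[x,x'\in E_0,\quad x=x'p,\quad p\in P^-,\quad\tau\ge0,\quad|a_{-\tau}pa_\tau|<\varepsilon,\]
then for each $y'\in S(x')$ there is $\xi\in\mathfrak g$ with
\[y'p\exp\xi\in S(x)\qquad\text{and}\qquad|\xi(t)|\le\kappa\ \text{ for }|t|\le e^\tau.\]
\end{prop}
\begin{proof}
Let $C=2C_0$. By Lusin's theorem, choose a compact $E'\subset X'$ on which $S$ is continuous and such that Proposition \ref{p:ret} applies to $E=E'\times Y$. Choose $\kappa$ so small that
\begin{itemize}
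\item distinct points of $S(x)$ are more than $2\kappa$ apart, for all $x\in E'$,
\item $|\xi|/2\le\dist(y,y\exp\xi)\le|\xi|$ for all $y\in Y$ and $|\xi|\le\kappa$.
\end{itemize}
By uniform continuity there is $\varepsilon_1>0$ such that
\begin{equation}\label{e:cont}
x_1,\,x_1q\in E',\ |q|<\varepsilon_1\ \Longrightarrow\ S(x_1)q\text{ is within }\kappa/10\text{ of }S(x_1q).
\end{equation}
Given $K_0$ and $\eta$, choose a compact $E_0\subset X'$ with $m(K_0\setminus E_0)<\eta$, on which $S$ is continuous and $\tau_E$ is bounded by some $\tau_0\ge0$. The number $\varepsilon$ will be taken small in terms of all these data.

Let $x,x',p,\tau,y'$ be as in the statement. Then $|a_{-s}pa_s|\ll\varepsilon$ for $0\le s\le\tau$. By continuity of $S$ on $E_0$, there is $\xi$ with $y=y'p\exp\xi\in S(x)$, and $|\xi|$ is as small as we wish once $\varepsilon$ is small. If $\xi\in\mathfrak n$, we are done. Otherwise put $T_1=e^{\tau_1}=T_\kappa(\xi)$. We may assume that $\tau_1\ge\tau_0$, and we must show that $\tau_1\ge\tau$.

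Suppose that $\tau_1<\tau$. Put $h=a_{-\tau_1}pa_{\tau_1}$, so that $xa_{\tau_1}=x'a_{\tau_1}h$ and $|h|\ll\varepsilon$. Let $B$ be the ball of Lemma \ref{l:H}(2). Then $(h,B)$ is $C$-admissible, and $|p_h(r)|\ll\varepsilon$ on $B$. Proposition \ref{p:ret} gives $r\in B$ such that, with $t=T_1r$ and $t'=T_1\sigma_h(r)$, both $xu_t$ and $x'u_{t'}$ lie in $E'$. We have
\[pu_t=u_{t'}q,\qquad q=a_{\tau_1}p_h(r)a_{-\tau_1},\qquad|q|<\varepsilon_1.\]
Consequently $xu_t=x'u_{t'}q$ and $yu_t=y'u_{t'}q\exp\xi(t)$. The distance from $y'u_{t'}q$ to the point $yu_t\in S(xu_t)$ is therefore between $\kappa/4$ and $\kappa$. By \eqref{e:cont}, $y'u_{t'}q$ is also within $\kappa/10$ of some point of $S(xu_t)$. So $S(xu_t)$ contains two distinct points less than $2\kappa$ apart, a contradiction.
\end{proof}

\section{Invariance}\label{s:inv}
\subsection{Normal direction}\label{s:normal}

\begin{prop}\label{p:MA}
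There is $w_0\in N$ such that $S'(x)=S(x)w_0$ satisfies, for each $\ell\in MA$, the equation $S'(x\ell)=S'(x)\ell$ almost everywhere.
\end{prop}
\begin{proof}
Take $E_0$ of positive measure from Proposition \ref{p:near}. By Proposition \ref{p:qi}, $m(E_0\cap E_0\ell^{-1})>0$ for all $\ell\in MA$ near $e$. For such $\ell$, Proposition \ref{p:near} applies with $p=\ell$ and every $\tau$. Only finitely many $\xi$ with $|\xi|\le\kappa$ are candidates, so one of them has $\xi(t)$ bounded, and it lies in $\mathfrak n$. Hence the set
\[\{w\in N:S(x)\ell w\cap S(x\ell)\ne\emptyset\}\]
is nonempty for a positive measure set of $x$. This set is finite, since $N$ acts freely on $Y$. It is unchanged when $x$ moves along $N$, so it is almost everywhere constant. Choose an element $w$ of it. The set $\{(x,y):y\in S(x),\ y\ell w\in S(x\ell)\}$ is invariant and has positive $\mu$-measure, so it is conull. Thus
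\begin{equation}\label{e:beta}
S(x\ell)=S(x)\beta(\ell)\ \text{ a.e.},\qquad\text{for some }\beta(\ell)\in\ell N.
\end{equation}

The elements $\ell$ satisfying \eqref{e:beta} form a subgroup containing a neighborhood of $e$, so they exhaust $MA$. No nontrivial element of $N$ preserves a nonempty finite subset of $Y$. So $\beta(\ell)$ is unique, and $\beta:MA\to P$ is a homomorphism. Every element of $a_1N$ is $N$-conjugate to $a_1$. Choose $w_0$ with $w_0^{-1}\beta(a_1)w_0=a_1$. Then $w_0^{-1}\beta(\ell)w_0$ lies in $\ell N$ and commutes with $a_1$, so it equals $\ell$.
\end{proof}

The conclusion of Theorem \ref{t:conf} is unaffected by translating $\mu$ by $(e,w_0)$. So we assume from now on that $S$ is strictly $P$-equivariant on a $P$-invariant conull set $X'$.

\subsection{Directions of the covering group}
The forward geodesic of $x$ may leave every compact set. We control the fiber along it by using returns of the horosphere.

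\begin{prop}[Almost invariance under $\Gamma$]\label{p:almost}
For $m$-a.e.\ $x$ and every $R$, the following holds for all large $\tau$. If $h$ stabilizes $xa_\tau$ and $|h|\le R$, then every point of $S(x)a_\tau h$ is within $O(e^{-\tau})$ of $S(x)a_\tau$. The implied constant does not depend on $\tau$ or $h$.
\end{prop}
\begin{proof}
Fix an integer $R$. Choose $C$ such that each $h$ with $|h|\le R$ belongs to a $C$-admissible pair $(h,B)$. The elements $\ell_h(r)$, $r\in B$, lie in a fixed compact set $U_0\subset MA$. Let $U_1$ be a compact neighborhood of $e$ in $MA$, let $U=U_1\cup U_0U_1$, and let $\theta$ be a Haar measure on $MA$.

Take $E_0$ and $\varepsilon$ from Proposition \ref{p:near}, for $K_0=K_CU$ and a small $\eta$. Put
\[E'=\big\{x\in K_C:\theta\{\ell\in U:x\ell\notin E_0\}<\theta(U_1)/2\big\}.\]
By Proposition \ref{p:qi}, the image of $m|_{K_C}\times\theta|_U$ under $(x,\ell)\mapsto x\ell$ is a finite measure, absolutely continuous with respect to $m$. So $m(K_C\setminus E')<\eta_C$ if $\eta$ is small enough, and Proposition \ref{p:ret} applies to $E=E'\times Y$.

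Let $x\in X'$ and $\tau\ge\tau_E(x)$, and let $h$ be as in the statement. There is $r\in B$ such that $x_0=xu_{Tr}$ and $x_1=xu_{T\sigma_h(r)}$ lie in $E'$. By \eqref{e:key},
\[x_0=x_1\ell v,\qquad\ell=\ell_h(r),\quad v=a_\tau v_h(r)a_{-\tau}.\]
By the definition of $E'$, there is $\ell'\in U_1$ with $x_0\ell'\in E_0$ and $x_1\ell\ell'\in E_0$. These points satisfy $x_0\ell'=(x_1\ell\ell')p$, where $p=\ell'^{-1}v\ell'\in N^-$. Since $v_h(r)$ and $\ell'$ are bounded, there is a constant $s\ge0$ with $|a_{-(\tau-s)}pa_{\tau-s}|<\varepsilon$. Assume $\tau\ge s$.

Let $y\in S(x)$. By $P$-equivariance, $y'=yu_{T\sigma_h(r)}\ell\ell'$ lies in $S(x_1\ell\ell')$. Also
\[y'p=ya_\tau hu_ra_{-\tau}\ell',\qquad S(x_0\ell')=S(x)a_\tau u_ra_{-\tau}\ell'.\]
Proposition \ref{p:near} gives $\xi$, with $|\xi(t)|\le\kappa$ for $|t|\le e^{\tau-s}$, such that $y'p\exp\xi\in S(x_0\ell')$. Multiplying on the right by $a_\tau$, we get
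\[ya_\tau h\cdot u_r\ell'\exp\big(\Ad(a_{-\tau})\xi\big)\in S(x)a_\tau\cdot u_r\ell'.\]
The element $u_r\ell'$ is bounded, and $|\Ad(a_{-\tau})\xi|\ll e^{-\tau}$ by Lemma \ref{l:H}(1). The proposition follows.
\end{proof}

\subsection{From almost invariance to closed orbits}
Let $\Gamma^*$ be the group generated by $\{\gamma^{k!}:\gamma\in\Gamma\}$. It is a nontrivial normal subgroup of $\Gamma_0$. Let
\[F=\{f\in Y:f\gamma=f\text{ for all }\gamma\in\Gamma^*\}.\]

\begin{lem}\label{l:F}
The set $F$ is finite and $\Gamma_0$-invariant. There is $\varepsilon_2>0$ such that $\dist(fg,f'g)\ge\varepsilon_2$ for all $g\in G$ and all distinct $f,f'\in F$.
\end{lem}
\begin{proof}
Invariance follows from normality, and $F$ is compact. By Zariski density, there are $\gamma_1,\dots,\gamma_l\in\Gamma^*$ with no common nonzero fixed vector in $\mathfrak g$. If $f$ and $f\exp\zeta$ lie in $F$, then $f\exp(\Ad(\gamma_i^{-1})\zeta)=f\exp\zeta$. For small $\zeta$ this forces $\Ad(\gamma_i)\zeta=\zeta$ for all $i$, so $\zeta=0$. Thus $F$ is discrete, hence finite. For the last assertion, write $g\in\Gamma_0\mathcal B$.
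\end{proof}

\begin{thm}\label{t:alg}
There are $f\in F$ and $w\in N$ such that $\mu$ is carried by $\{(\Gamma g,fgw):g\in G\}$.
\end{thm}
\begin{proof}
Let $x=\Gamma g$ satisfy Proposition \ref{p:almost}, and let $y\in S(x)$. Fix $\gamma\in\Gamma$. With the notation \eqref{e:b}, the element $h_\tau=b_\tau^{-1}\gamma b_\tau$ is bounded and stabilizes $xa_\tau$. Each of the $k+1$ points $ya_\tau h_\tau^i$, $0\le i\le k$, is within $o(1)$ of the $k$-point set $S(x)a_\tau$. So two of them are within $o(1)$ of each other. Right multiplication by bounded elements is uniformly Lipschitz. It follows that $\dist(ya_\tau h_\tau^i,ya_\tau)=o(1)$ for some $i=i(\tau)\in\{1,\dots,k\}$, and therefore
\[\dist(ya_\tau h_\tau^{k!},\,ya_\tau)\to0.\]
In other words, the points $y_\tau=ya_\tau b_\tau^{-1}$ satisfy $\dist(y_\tau\gamma^{k!},y_\tau)\to0$. This holds for every $\gamma\in\Gamma$, so all limit points of $y_\tau$ lie in $F$. In particular $F$ is not empty.

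Since $b_\tau=\gamma_\tau^{-1}ga_\tau$ and $F$ is $\Gamma_0$-invariant, there are $f_\tau\in F$ with
\[\dist(ya_\tau,\,f_\tau ga_\tau)\to0.\]
By Lemma \ref{l:F} and continuity in $\tau$, the point $f_\tau$ equals a fixed $f$ for all large $\tau$. Write $ya_\tau=fga_\tau\exp\zeta_\tau$ with $\zeta_\tau\to0$. By continuity again, $\zeta_\tau=\Ad(a_{\tau_1-\tau})\zeta_{\tau_1}$ for a fixed large $\tau_1$ and all $\tau\ge\tau_1$. As this tends to $0$, we have $\zeta_{\tau_1}\in\mathfrak n$. Thus $y=fgw$ for some $w\in N$.

Put $O=\{(\Gamma g,fg):f\in F,\ g\in G\}$. We have shown that $\mu$-a.e.\ point lies in $O\cdot(e,w)$ for some $w\in N$. This $w$ is unique. Indeed, if $fgw=f'gw'$, then $fga_\tau$ and $f'ga_\tau$ are asymptotic, so $f=f'$ by Lemma \ref{l:F}, and then $w=w'$. Hence $w$ is a Borel $N$-invariant function, and it is almost everywhere constant. Finally, $O$ is a finite union of $G$-orbits, and ergodicity selects one of them.
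\end{proof}

\section{Applications}\label{s:app}
\subsection{Classification of measures}
Theorem \ref{t:inv} is the case $\psi=0$ of Theorem \ref{t:conf}.

\begin{proof}[Proof of Theorem \ref{t:conf}]
Let $\mu$ be ergodic and $\psi$-conformal, with $\mu\ne m\times m_Y$. Take $f=\Lambda j$ and $w$ from Theorem \ref{t:alg}. The stabilizer of $f$ in $\Gamma_0$ is $\Gamma_0\cap j^{-1}\Lambda j$, and it has finite index by Lemma \ref{l:F}. It is thus a lattice, so it also has finite index in $j^{-1}\Lambda j$. The map $\Delta g\mapsto(\Gamma g,\Lambda jgw)$ is a proper $N$-equivariant embedding, and its image carries $\mu$. This gives (2). The same embedding shows that all measures in (2) are ergodic and $\psi$-conformal.

It remains to show that $m\times m_Y$ is ergodic whenever $m$ is an ergodic $\psi$-conformal measure. Every $\psi$-conformal measure is an integral of ergodic ones \cite{GS}. Since ergodic conformal measures are extremal, almost every component of $m\times m_Y$ projects to a multiple of $m$. There are only countably many $j$ for which $j^{-1}\Lambda j$ is commensurable with $\Gamma_0$. So all measures of type (2) are carried by one set, whose fibers over $X$ are countable unions of $N$-orbits. This set is null for $m\times m_Y$. Hence almost every component is a multiple of $m\times m_Y$.
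\end{proof}

\subsection{Equivariant maps and equidistribution}

\begin{proof}[Proof of Corollary \ref{c:map}]
The image of $m$ under $x\mapsto(x,\Phi(x))$ is an ergodic $\psi$-conformal measure on $Z$. It is not a product, and it has $k=1$. So $\Gamma^*=\Gamma$, and the point $f=\Lambda j$ of Theorem \ref{t:alg} is fixed by $\Gamma$. This means that $j\Gamma j^{-1}\subset\Lambda$, and then $\Phi(\Gamma g)=\Lambda jgw$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:equi}]
Apply Lemma \ref{l:spread} with $\psi=0$, $B=[1/2,1]$ and $K$ a compact neighborhood of $x$. For all large $T$, the orbit $xu_t$ spends a time bounded below in $K'$ during $[T/2,T]$. So it spends infinite time in $K'$. Since $x$ is generic, the normalizing constants of its orbit measures tend to infinity.

Normalize the orbit measures of $(x,y)$ by the same constants. Their projections converge to $m$ and $Y$ is compact, so they form a vaguely precompact family. Every limit is $N$-invariant and projects to $m$. By Theorem \ref{t:inv} and the hypothesis on $\Lambda$, almost all of its ergodic components are multiples of $m\times m_Y$. Hence the limit is $m\times m_Y$.
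\end{proof}

\begin{thebibliography}{MO18}
\bibitem[BL]{BL} M. Babillot and F. Ledrappier, Geodesic paths and horocycle flow on abelian covers, in \emph{Lie groups and ergodic theory (Mumbai, 1996)}, Tata Inst. Fund. Res., 1998.
\bibitem[CK]{CK} I. Choi and D. M. Kim, Classification of horospherical invariant measures in higher rank: The Full Story, arXiv:2601.22668.
\bibitem[Fl]{Fl} L. Flaminio, An extension of Ratner's rigidity theorem to $n$-dimensional hyperbolic space, \emph{Ergodic Theory Dynam. Systems} 7 (1987).
\bibitem[FS]{FS} L. Flaminio and R. Spatzier, Geometrically finite groups, Patterson--Sullivan measures and Ratner's rigidity theorem, \emph{Invent. Math.} 99 (1990).
\bibitem[GS]{GS} G. Greschonig and K. Schmidt, Ergodic decomposition of quasi-invariant probability measures, \emph{Colloq. Math.} 84/85 (2000).
\bibitem[Ho]{Ho} M. Hochman, A ratio ergodic theorem for multiparameter non-singular actions, \emph{J. Eur. Math. Soc.} 12 (2010).
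\bibitem[LL]{LL} O. Landesberg and E. Lindenstrauss, On Radon measures invariant under horospherical flows on geometrically infinite quotients, \emph{Int. Math. Res. Not.} (2022), arXiv:1910.08956.
\bibitem[Le]{Le} F. Ledrappier, Invariant measures for the stable foliation on negatively curved periodic manifolds, \emph{Ann. Inst. Fourier} 58 (2008).
\bibitem[LS]{LS} F. Ledrappier and O. Sarig, Invariant measures for the horocycle flow on periodic hyperbolic surfaces, \emph{Israel J. Math.} 160 (2007).
\bibitem[MO16]{MO16} A. Mohammadi and H. Oh, Classification of joinings for Kleinian groups, \emph{Duke Math. J.} 165 (2016).
\bibitem[MO18]{MO18} A. Mohammadi and H. Oh, Invariant Radon measures for unipotent flows and products of Kleinian groups, \emph{Proc. Amer. Math. Soc.} 146 (2018).
\bibitem[OP]{OP} H. Oh and W. Pan, Local mixing and invariant measures for horospherical subgroups on abelian covers, \emph{Int. Math. Res. Not.} (2019).
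\bibitem[Pa]{Pa} W. Pan, Joining measures for horocycle flows on abelian covers, \emph{J. Mod. Dyn.} 12 (2018).
\bibitem[Ra82]{Ra82} M. Ratner, Rigidity of horocycle flows, \emph{Ann. of Math.} 115 (1982).
\bibitem[Ra83]{Ra83} M. Ratner, Horocycle flows, joinings and rigidity of products, \emph{Ann. of Math.} 118 (1983).
\bibitem[Ra91a]{Ra91a} M. Ratner, On Raghunathan's measure conjecture, \emph{Ann. of Math.} 134 (1991).
\bibitem[Ra91b]{Ra91b} M. Ratner, Raghunathan's topological conjecture and distributions of unipotent flows, \emph{Duke Math. J.} 63 (1991).
\bibitem[Sa]{Sa} O. Sarig, Invariant Radon measures for horocycle flows on Abelian covers, \emph{Invent. Math.} 157 (2004).
\bibitem[Sc]{Sc} B. Schapira, On quasi-invariant transverse measures for the horospherical foliation of a negatively curved manifold, \emph{Ergodic Theory Dynam. Systems} 24 (2004).
\bibitem[Zi]{Zi} R. J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.
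\end{thebibliography}

\end{document}
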